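# Almost parallel closed constrained rewrite systems are confluent: a proof without a measure on peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schöpf and Middeldorp proved that left-linear almost parallel closed logically constrained rewrite systems are confluent, extending theorems of Huet and Toyama. We give a short, self-contained proof. Earlier proofs assign a weight to each peak of parallel steps and combine induction on this weight with induction on the source of the peak. We use structural induction on one *endpoint* of the peak, and no weight is needed. The simplification also applies to unconstrained systems.

## 1. Introduction

### Previous results

Huet [3] proved that a left-linear term rewrite system (TRS) is confluent if its critical pairs are parallel closed. Toyama [12] weakened the condition for overlaps at the root. Schöpf and Middeldorp [9] extended both theorems to the logically constrained rewrite systems (LCTRSs) of Kop and Nishida [4].

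The task is to join a peak $t\leftleftarrows s\rightrightarrows u$ of parallel steps. The direct proofs use a move due to Huet: contract one overlapping redex and close the resulting critical pair. This gives a new peak $t\leftleftarrows s'\rightrightarrows u$. The new source may be larger than the old one, and the new peak may contract more redexes. So the proofs introduce a weight that does decrease.

- Huet's proof and its textbook version [1, Section 6.4] measure the overlap between the two steps. Nagele and Middeldorp [6] use a multiset of overlapping redexes, defined through multihole contexts. The proof in [9] adapts theirs. Hirokawa et al. [2] give a lattice-theoretic account of overlap.
- The simplest earlier proof I know for TRSs is that of Shintani and Hirokawa [11, Section 3]. It uses lexicographic induction on the total size of the contracta of both steps and on the source. They attribute this weight to [8, 5].
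- For LCTRSs, Schöpf, Mitterwallner and Middeldorp [10] translate the system into a possibly infinite TRS and relate the critical pairs of the two systems. They obtain the stronger criterion of almost development closedness by citing van Oostrom's theorem [7]. This route leaves the combinatorial argument to the cited TRS theorem.

### What is new

The theorem is that of [9], and the contribution is the induction. Huet's move changes the source of a peak but leaves $t$ and $u$ fixed. In an induction on $t$, we may therefore change the source freely, without showing that the new peak is smaller. It suffices to repeat the move until the peak can be joined directly or has no root step. The induction hypothesis then applies to the arguments of $t$.

This argument consists of Lemma 2 and Proposition 3. I have not found it in the literature, even for TRSs.

The other ingredients are standard: the parallel moves lemma [1], strong confluence [3], and the instantiation of constrained steps and critical pairs [4, 13, 9, 10]. All are proved here in the form needed. The only result used without proof is the existence of most general unifiers.

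## 2. Definitions and statement

We use the setting of [9].

**Rules.** Terms are finite and well-sorted. Some function symbols are *theory symbols* with a fixed interpretation. Among them are constants called *values*, one for each element of the interpreted sorts. A *constraint* is a Boolean term built from theory symbols and variables. We write $\gamma\models\varphi$ if the substitution $\gamma$ maps all variables of $\varphi$ to values and $\varphi\gamma$ evaluates to true.

An LCTRS $\mathcal R$ is a set of rules $\ell\to r\ [\varphi]$ in which the root of $\ell$ is a non-theory function symbol. Each non-value theory symbol $f$ also has a *calculation rule*
$$f(x_1,\dots,x_n)\to y\ [y=f(x_1,\dots,x_n)].$$
By a *rule* we mean a renamed copy of a rule of either kind.

The *logical variables* of a rule $\rho\colon\ell\to r\ [\varphi]$ are those in $\mathrm{Var}(\varphi)\cup(\mathrm{Var}(r)\setminus\mathrm{Var}(\ell))$. We write $\sigma\models\rho$ if $\sigma$ maps them to values and $\sigma\models\varphi$.

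We call $\mathcal R$ *left-linear* if no non-logical variable occurs twice in a left-hand side, and *linear* if the same also holds for right-hand sides. As in [10], logical variables may be repeated, so these requirements are slightly weaker than those of [9].

**Steps.** A *root step* is $\ell\sigma\to_\varepsilon r\sigma$, where $\sigma\models\ell\to r\ [\varphi]$. The term $\ell\sigma$ is a *redex*. No value is a redex.

A step $\to$ performs a root step on one subterm. A *parallel step* $\rightrightarrows$ performs root steps on the subterms at a possibly empty set of pairwise parallel positions. Thus ${\to}\subseteq{\rightrightarrows}\subseteq{\to^*}$.

A parallel step is *internal*, written $\rightrightarrows_{\mathrm i}$, if none of its positions is the root. Every parallel step is a root step or internal. An internal step either leaves a variable unchanged or has the form
$$f(s_1,\dots,s_n)\rightrightarrows_{\mathrm i} f(t_1,\dots,t_n),\qquad n\ge 0,\quad s_j\rightrightarrows t_j\text{ for all }j.$$

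Reversed arrows denote converse relations, a dot denotes composition, and $\to^=$ means at most one step. A *function position* of a term is a position not occupied by a variable.

**Critical pairs.** Let $\rho_j\colon\ell_j\to r_j\ [\varphi_j]$, for $j=1,2$, be variable-disjoint rules. Let $p$ be a function position of $\ell_2$ and $\mu$ a most general unifier of $\ell_1$ and $\ell_2|_p$. Suppose that:

- (a) $\mu$ maps each logical variable of the two rules to a value or a variable;
- (b) $(\varphi_1\land\varphi_2)\mu$ is satisfiable;
- (c) if $p=\varepsilon$, then the rules are not variants of each other or $\mathrm{Var}(r_1)\not\subseteq\mathrm{Var}(\ell_1)$.

Then
$$\ell_2\mu[r_1\mu]_p\approx r_2\mu\ [\Phi\mu]$$
is a *critical pair at $p$*. Here $\Phi$ is the conjunction of $\varphi_1$, $\varphi_2$, and the equations $x=x$ for the logical variables $x$ occurring in neither constraint. So the variables of $\Phi$ are exactly the logical variables of the two rules. The pair is an *overlay* if $p=\varepsilon$, and *inner* otherwise.

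**Constrained equations.** The *instances* of $a\approx b\ [\chi]$ are the pairs $(a\gamma,b\gamma)$ with $\gamma\models\chi$. Two constrained equations are *equivalent* if they have the same instances. An equation is *trivial* if all its instances have the form $(v,v)$.

A subterm of $a\approx b\ [\chi]$ can be contracted in two ways.

- *By a rule.* Replace $\ell\sigma$ by $r\sigma$. Here $\ell\to r\ [\varphi]$ is in $\mathcal R$, the substitution $\sigma$ maps its logical variables to values or variables of $\chi$, the constraint $\chi$ is satisfiable, and $\chi\Rightarrow\varphi\sigma$ is valid.
- *By calculation.* Replace $f(v_1,\dots,v_n)$ by a fresh variable $z$ and add $z=f(v_1,\dots,v_n)$ to the constraint. Here $f$ is a non-value theory symbol, and each $v_j$ is a value or a variable of $\chi$.

A *parallel step on the left* passes to an equivalent equation, contracts subterms at parallel positions of its left side (with distinct fresh variables), and again passes to an equivalent equation. A *single step* makes exactly one contraction. Steps on the right are defined in the same way.

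The system $\mathcal R$ is **almost parallel closed** if

- every inner critical pair can be made trivial by one parallel step on the left, and
- every overlay can be made trivial by one parallel step on the left followed by finitely many single steps on the right.

**Theorem** (Schöpf and Middeldorp [9]). *Every left-linear almost parallel closed LCTRS is confluent.*

The parallel closedness theorem of [9] is the special case in which overlays need no steps on the right.

## 3. Proof of the theorem

Let $\mathcal R$ be left-linear and almost parallel closed. We use the closedness hypothesis only through the following two properties of ordinary terms, which are verified in Section 3.2.

> **(I)** If $\sigma\models\ell\to r\ [\varphi]$ and $\ell\sigma\to t$ by a step at a function position $p\ne\varepsilon$ of $\ell$, then $t\rightrightarrows r\sigma$.
>
> **(O)** If $t\leftarrow_\varepsilon s\to_\varepsilon u$, then $t\rightrightarrows\cdot\;{}^*\!\!\leftarrow u$.

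### 3.1 Joining peaks

**Lemma 1** (parallel moves). *Let $\sigma\models\ell\to r\ [\varphi]$. If a step $\ell\sigma\rightrightarrows t$ contracts no redex at a function position of $\ell$, then $t\to_\varepsilon\cdot\leftleftarrows r\sigma$.*

*Proof.* Each contracted redex lies inside $x\sigma$ for an occurrence of some variable $x$ in $\ell$. Values contain no redexes, so $x$ is not logical and therefore occurs only once in $\ell$. Hence $t=\ell\tau$, where $\tau$ arises from $\sigma$ by performing the contractions inside the terms $x\sigma$. Since $\tau$ agrees with $\sigma$ on the logical variables, $\tau\models\ell\to r\ [\varphi]$. Thus $t\to_\varepsilon r\tau\leftleftarrows r\sigma$. ∎

**Lemma 2** (removing a root step). *If $t\leftleftarrows_{\mathrm i}s\to_\varepsilon u$, then*
$$t\to_\varepsilon\cdot\leftleftarrows u\qquad\text{or}\qquad t\leftleftarrows_{\mathrm i}\cdot\rightrightarrows_{\mathrm i}u.$$

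*Proof.* Use induction on the number of redexes contracted in $s\rightrightarrows_{\mathrm i}t$. Write the root step as $s=\ell\sigma\to_\varepsilon r\sigma=u$.

If none of these redexes is at a function position of $\ell$, apply Lemma 1. Otherwise contract one such redex first. This gives $s\to s'\rightrightarrows_{\mathrm i}t$, where the second step contracts one redex fewer. By (I), $s'\rightrightarrows u$. If this step is internal, the second alternative holds. If it is a root step, apply the induction hypothesis to $t\leftleftarrows_{\mathrm i}s'\to_\varepsilon u$. ∎

**Proposition 3.** *If $t\leftleftarrows s\rightrightarrows u$, then $t\rightrightarrows\cdot\;{}^*\!\!\leftarrow u$.*

*Proof.* Use structural induction on $t$, with $s$ and $u$ arbitrary.

If both steps are root steps, apply (O). If exactly one is, apply Lemma 2, exchanging $t$ and $u$ in that lemma if necessary. It gives either $t\rightrightarrows\cdot\leftleftarrows u$, and we are done, or a peak of two internal steps with the same endpoints $t$ and $u$.

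So, after replacing $s$, we may assume that both steps are internal. If $s$ is a variable, then $t=u$. Otherwise
$$t=f(t_1,\dots,t_n),\qquad s=f(s_1,\dots,s_n),\qquad u=f(u_1,\dots,u_n),$$
with $t_j\leftleftarrows s_j\rightrightarrows u_j$ for all $j$. The induction hypothesis for $t_j$ gives $t_j\rightrightarrows v_j\;{}^*\!\!\leftarrow u_j$. Hence $t\rightrightarrows f(v_1,\dots,v_n)\;{}^*\!\!\leftarrow u$. ∎

Confluence now follows as usual. Applying Proposition 3 to each step of a reduction $s\to^*t$ in turn shows that
$$t\;{}^*\!\!\leftarrow s\rightrightarrows u\quad\text{implies}\quad t\rightrightarrows\cdot\;{}^*\!\!\leftarrow u.$$
Applying this to each step of a reduction $s\to^*u$ in turn shows that $t\;{}^*\!\!\leftarrow s\to^*u$ implies $t\to^*\cdot\;{}^*\!\!\leftarrow u$.

### 3.2 Verification of (I) and (O)

**Lemma 4.** *Let $\sigma\models\ell\to r\ [\varphi]$, and let $\ell\sigma\to t$ by a step at a function position $p$ of $\ell$. Then $t=r\sigma$, or $(t,r\sigma)$ is an instance of a critical pair at $p$.*

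*Proof.* Call the given rule $\rho_2$ and the rule applied at $p$ $\rho_1$. After renaming $\rho_1$ apart, we can combine the two matching substitutions into one substitution $\theta$. Then $\theta\models\rho_1$, $\theta\models\rho_2$, and
$$\ell_1\theta=(\ell_2|_p)\theta,\qquad t=\ell_2\theta[r_1\theta]_p,\qquad r\sigma=r_2\theta.$$
Write $\theta=\mu\gamma$, with $\mu$ a most general unifier of $\ell_1$ and $\ell_2|_p$.

For each logical variable $x$, the term $x\mu\gamma$ is a value. So $x\mu$ is a value or a variable that $\gamma$ maps to a value. Moreover, $\Phi\mu\gamma=\Phi\theta$ is true. Hence $\gamma\models\Phi\mu$, and conditions (a) and (b) hold. If (c) also holds, then $(t,r\sigma)$ is the instance of the critical pair given by $\gamma$.

If (c) fails, then $p=\varepsilon$, $\mathrm{Var}(r_1)\subseteq\mathrm{Var}(\ell_1)$, and $\rho_2=\rho_1\pi$ for a renaming $\pi$. From $\ell_1\theta=\ell_1\pi\theta$ we get $t=r_1\theta=r_1\pi\theta=r\sigma$. ∎

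**Lemma 5.** *Suppose a parallel step on the left takes a constrained equation $E$ to $E'$. For every instance $(t,u)$ of $E$ there is an instance $(t',u)$ of $E'$ with $t\rightrightarrows t'$. For a single step we get $t\to t'$. The symmetric statements hold on the right.*

*Proof.* Equivalent equations have the same instances, so only the contractions need attention. Suppose they are applied to $a\approx b\ [\chi]$, and let $(t,u)=(a\gamma,b\gamma)$ with $\gamma\models\chi$.

For each added equation $z=f(v_1,\dots,v_n)$, redefine $\gamma(z)$ as the value of $f(v_1,\dots,v_n)\gamma$. The variables $z$ are fresh and distinct. So $a\gamma$ and $b\gamma$ do not change, and $\gamma$ satisfies the new constraint.

Under $\gamma$, each contraction becomes a root step on the corresponding subterm of $t$. For a calculation, this holds by the choice of $\gamma(z)$. For a replacement of $\ell\sigma$ by $r\sigma$, the substitution $\sigma\gamma$ maps the logical variables to values, and $\varphi\sigma\gamma$ is true because $\chi\Rightarrow\varphi\sigma$ is valid. The positions are unchanged and hence still parallel. Take $t'$ to be the new left side instantiated by $\gamma$. ∎

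In the situation of (I), Lemma 4 shows that $t=r\sigma$ or that $(t,r\sigma)$ is an instance of an inner critical pair. In the first case the empty parallel step suffices. In the second, Lemma 5 gives $t\rightrightarrows t'$ with $(t',r\sigma)$ an instance of a trivial equation, so $t'=r\sigma$.

In the situation of (O), Lemma 4 shows that $t=u$ or that $(t,u)$ is an instance of an overlay. The first case is immediate. In the second, repeated use of Lemma 5 gives $t\rightrightarrows t'$ and $u\to^*u'$ with $(t',u')$ an instance of a trivial equation, so $t'=u'$.

This proves (I) and (O), and completes the proof of the theorem. ∎

## 4. Strong closedness

For completeness, we derive the remaining criterion of [9] from the same lemmas, by Huet's argument [3].

A critical pair is *strongly closed* if it can be made trivial by finitely many single steps on the left followed by at most one on the right, and also with the two sides exchanged.

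**Proposition 6** ([9]). *Let $\mathcal R$ be linear, with all critical pairs strongly closed. Then $\mathcal R$ is strongly confluent: $t\leftarrow s\to u$ implies both $t\to^*\cdot\;{}^=\!\!\leftarrow u$ and $t\to^=\cdot\;{}^*\!\!\leftarrow u$.*

*Proof.* Lemmas 1, 4 and 5 use no closedness hypothesis, so they apply here. Steps at parallel positions commute. In the other cases, by symmetry and closure under contexts, we may assume that $s=\ell\sigma\to_\varepsilon r\sigma=u$.

If $s\to t$ takes place at a function position of $\ell$, Lemmas 4 and 5 give both conclusions. Otherwise the proof of Lemma 1 gives $t\to r\tau$, where $\tau$ differs from $\sigma$ by one step inside $x\sigma$ for one non-logical variable $x$. Since $x$ occurs at most once in $r$, we have $u\to^=r\tau$. ∎

## 5. Comparison with earlier proofs

A small example shows why a weight was used before. The system
$$f(a)\to f(g(c,c,c)),\qquad a\to g(b,b,b),\qquad b\to c$$
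is parallel closed. Huet's move replaces the peak
$$f(g(b,b,b))\leftarrow f(a)\to f(g(c,c,c))$$
by a peak with the larger source $f(g(b,b,b))$, which contracts three redexes instead of two. Thus neither the size of the source nor the total number of redexes decreases.

The present proof never asks how large the closing step $s'\rightrightarrows u$ is. It asks only whether that step is at the root. If it is not, Lemma 2 is finished.

| Proof | Weight of a peak | Facts needed about the weight | Induction |
|---|---|---|---|
| [6], [9] | Multiset of overlapping redexes | Symmetry, a bound by the redexes of one step, monotonicity on arguments | Multiset order, then source |
| [11] | Total size of the contracta of both steps | Strict decrease under Huet's move, monotonicity on arguments | Weight, then source |
| Here | None | None | Number of redexes in one step (Lemma 2); structure of $t$ (Proposition 3) |

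The two inductions here are separate. Lemma 2 does not use the induction hypothesis of Proposition 3, and Proposition 3 counts nothing. The constraints are handled once, in Lemmas 4 and 5 and by the remark in Lemma 1 that values contain no redexes. No translated TRS is constructed.

The lemma in [11] also tracks variable conditions needed for another purpose, and the table ignores that extra work. Neither those conditions nor the development closedness theorem of [10] is claimed here.
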